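\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{F\left(\frac32\right)}

\title{A short proof that two elements generate $F\left(\frac32\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burillo and Felipe showed that two explicit maps generate the group
$\FF$ of piecewise-linear homeomorphisms of the unit interval with
slopes powers of $\frac32$ and breakpoints in $\ZZ\left[\frac16\right]$.
We give a short, self-contained proof of this theorem, for the same two
maps, which needs neither tree diagrams nor computer calculations.
\end{abstract}

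\maketitle

\section*{Introduction}

Thompson's group $F$ consists of the piecewise-linear homeomorphisms of
$[0,1]$ with dyadic breakpoints and slopes powers of $2$, see
\cite{cfp}. Varying the interval $I$, the set of breakpoints $A$ and the
group of slopes $P$ leads to the groups $G(I;A,P)$ of Bieri and Strebel
\cite{BS}. On the half-line $[0,\infty)$ these groups are generated by
maps with a single breakpoint, and it is known exactly which of them are
finitely generated. On a compact interval no such simple generators are
available, and much less is known. The main classical case is that of
slope groups generated by integers, see Stein \cite{stein}.

The group $\FF$ falls outside that case. Burillo and Felipe \cite{BF}
proved that it is nevertheless generated by two elements $l$ and $r$.
Their argument uses pairs of trees with binary and ternary carets. It
passes through four infinite generating families, and it depends on two
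identities involving words of length $20$, which were found and checked
by computer.

The proof given here starts from the observation that the composite
$l\circ r$ is a translation on a long interval. After a change of
coordinates it becomes the map $x\mapsto x+1$ of the whole line, and it
follows almost at once that every element of the group is made of pieces
of words in $l$ and $r$. The pieces are then assembled using commutators.

Several ingredients come from earlier work. The plan of first obtaining
elements piece by piece, and then obtaining commutators exactly, follows
Golan's solution of the generation problem in $F$ \cite{golan}, which
builds on \cite{GS} and is adapted to the groups $F_n$ in \cite{GSn}.
Tanner \cite{tanner} uses a piecewise statement of the same kind as
Proposition~\ref{pieces} to prove finite generation for the $V$-like
relatives of these groups. The manipulation of supports by commutators is
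classical \cite{higman,epstein}, and the generators with one breakpoint
go back to Brin and Squier \cite{brinsquier}. Moving the boundedly
supported elements to the line, and studying their abelianization through
those generators, are ideas from \cite[Section 12]{BS}, and we claim no
novelty for the statement of Proposition~\ref{equal}. No result of these
papers is assumed below.

Section~\ref{background} states the theorem, and Section~\ref{line}
makes the change of coordinates. In the three sections after that, a
given map is matched by words in the generators first piece by piece,
then on a half-line, and then, if it is a commutator, everywhere.
Section~\ref{finitegen} shows that commutators are enough.

\section{Background}\label{background}

Throughout, $A=\ZZ\left[\frac16\right]$, and $\Gamma$ is the group of
affine maps $x\mapsto\left(\frac32\right)^mx+a$ with $m\in\ZZ$ and
$a\in A$. Maps are composed from right to left, so that $fg=f\circ g$
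(the opposite order is used in \cite{BF}), and $[f,g]=fgf^{-1}g^{-1}$.

An increasing homeomorphism between two intervals will be called
\emph{admissible} if, on each compact subinterval of its domain, it
consists of finitely many pieces of maps in $\Gamma$, with breakpoints in
$A$. Admissible maps send points of $A$ to points of $A$, and their
inverses and composites are admissible. The group
$\FF=G\left([0,1];A,\left\langle\frac32\right\rangle\right)$ is the group
of admissible homeomorphisms of $[0,1]$ onto itself.

Let $l$ and $r$ be the elements whose graphs are the polygonal lines with
the following vertices:
\begin{align*}
l&:\quad (0,0),\ \left(\tfrac29,\tfrac13\right),\
\left(\tfrac13,\tfrac49\right),\ \left(\tfrac23,\tfrac23\right),\ (1,1),\\
r&:\quad (0,0),\ \left(\tfrac13,\tfrac13\right),\
\left(\tfrac59,\tfrac23\right),\ \left(\tfrac23,\tfrac79\right),\ (1,1).
\end{align*}

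\begin{thm}[Burillo and Felipe \cite{BF}]\label{main}
The elements $l$ and $r$ generate $\FF$.
\end{thm}

Powers of $l$ and $r$ can cancel any slopes at the two endpoints, so the
work lies in obtaining the elements which are the identity near both
ends. These are best seen on the real line.

\section{The line}\label{line}

We first pass to the coordinate $x=9t-3$, which changes neither $A$ nor
the slopes. From now on $\FF$ acts on $[-3,6]$, and
$$
l(x)=\begin{cases}
\frac32(x+1)&\text{on }[-3,-1],\\
x+1&\text{on }[-1,0],\\
\frac23x+1&\text{on }[0,3],\\
x&\text{on }[3,6],
\end{cases}
\qquad
r(x)=\begin{cases}
x&\text{on }[-3,0],\\
\frac32x&\text{on }[0,2],\\
x+1&\text{on }[2,3],\\
\frac23x+2&\text{on }[3,6].
\end{cases}
$$
The product $s=lr$ moves every point of $(-3,6)$ to the right. Composing
the formulas on $[-1,0]$, $[0,2]$ and $[2,3]$ gives
\begin{equation}\label{shift}
s(x)=x+1\qquad\text{for }x\in[-1,3],
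\end{equation}
as shown in Figure~\ref{graphs}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36]
\begin{scope}
\draw[gray!40,very thin] (-3,-3) grid (6,6);
\draw[thick] (-3,-3)--(-1,0)--(0,1)--(3,3)--(6,6);
\foreach \x in {-3,0,3,6} \node[below] at (\x,-3) {\scriptsize $\x$};
\node at (1.5,7) {$l$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw[gray!40,very thin] (-3,-3) grid (6,6);
\draw[thick] (-3,-3)--(0,0)--(2,3)--(3,4)--(6,6);
\foreach \x in {-3,0,3,6} \node[below] at (\x,-3) {\scriptsize $\x$};
\node at (1.5,7) {$r$};
\end{scope}
\begin{scope}[xshift=24cm]
\draw[gray!40,very thin] (-3,-3) grid (6,6);
\draw[thick] (-3,-3)--(-1,0)--(3,4)--(6,6);
\draw[line width=2pt] (-1,0)--(3,4);
\foreach \x in {-3,-1,3,6} \node[below] at (\x,-3) {\scriptsize $\x$};
\node at (1.5,7) {$s=lr$};
\end{scope}
\end{tikzpicture}
\caption{The two generators and their product. The bold segment is a
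translation by $1$.}
\label{graphs}
\end{figure}

Since $s(0)=1$ and $s$ has no fixed point in $(-3,6)$, the intervals
$s^n([0,1])$, for $n\in\ZZ$, tile $(-3,6)$. Hence
$$\pi(x+n)=s^n(x)\qquad(x\in[0,1],\ n\in\ZZ)$$
defines an admissible homeomorphism $\pi\colon\RR\to(-3,6)$. It satisfies
$\pi(x+1)=s(\pi(x))$ for all $x$, and by \eqref{shift} it is the identity
on $[0,3]$.

\begin{dfn}
Let $L=\pi^{-1}l\pi$ and $R=\pi^{-1}r\pi$, and let $H=\langle L,R\rangle$.
\end{dfn}

Thus $H$ is a group of admissible homeomorphisms of $\RR$. We will only
need three facts about it, all immediate from the above:
\begin{enumerate}
\item[(a)] $S=LR$ is the translation $x\mapsto x+1$ of the whole line;
\item[(b)] the fixed set of $R$ is $(-\infty,0]$, and $R(x)=\frac32x$ on
$[0,2]$;
\item[(c)] the fixed set of $L$ is $[3,\infty)$, and $L$ has slope
$\frac23$ on $[0,3]$.
\end{enumerate}

\section{Pieces}

Our first step is to see that $H$ contains every affine piece that we
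could need.

\begin{dfn}
A homeomorphism $f$ of $\RR$ is \emph{piecewise in $H$} if every compact
interval with endpoints in $A$ can be cut, at finitely many points of
$A$, into closed intervals on each of which $f$ agrees with some element
of $H$.
\end{dfn}

\begin{prp}\label{pieces}
Every admissible homeomorphism of $\RR$ is piecewise in $H$.
\end{prp}

\begin{proof}
As $H$ preserves $A$, the homeomorphisms which are piecewise in $H$ form
a group. This group contains $S$. It also contains the dilation
$D(x)=\frac32x$, because by (a) and (b)
$$D=S^{3n}RS^{-2n}\quad\text{on }[2n,2n+2],\qquad\text{for every }n\in\ZZ.$$
Now $D^mSD^{-m}$ is the translation by $\left(\frac32\right)^m$. These
numbers, for $m\in\ZZ$, generate the additive group $A$, since their span
is a ring containing $\frac12=\frac32-1$ and $\frac13=1-\frac23$. So $D$
and $S$ generate $\Gamma$. Every element of $\Gamma$ is therefore
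piecewise in $H$, and then so is every admissible homeomorphism of $\RR$.
\end{proof}

\begin{crl}\label{conjugates}
For every $a\in A$, there are elements $L_a,R_a\in H$ with fixed sets
$[a,\infty)$ and $(-\infty,a]$, respectively, such that $L_a$ has slope
$\frac23$ just to the left of $a$, and $R_a$ has slope $\frac32$ just to
the right of $a$.
\end{crl}

\begin{proof}
The translations by elements of $A$ are piecewise in $H$, so $H$ acts
transitively on $A$. Conjugate $L$ by an element of $H$ taking $3$ to
$a$, and $R$ by one taking $0$ to $a$. By the chain rule, conjugation
preserves the one-sided slopes at a fixed point.
\end{proof}

\section{Half-lines}

Next we join the pieces together, one at a time.

\begin{prp}\label{halflines}
Let $f$ be an admissible homeomorphism of $\RR$, and let $b\in A$.
\begin{enumerate}
\item[(i)] If $f$ is the identity near $-\infty$, then $f$ agrees with an
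element of $H$ on $(-\infty,b]$.
\item[(ii)] If $f$ is the identity near $+\infty$, then $f$ agrees with
an element of $H$ on $[b,\infty)$.
\end{enumerate}
\end{prp}

The following lemma lets us add a piece without disturbing the ones
already in place.

\begin{lmm}\label{cut}
Let $a<b$ be points of $A$, and let $h\in H$ fix $a$. Then some element
of $H$ is the identity on $(-\infty,a]$ and agrees with $h$ on $[a,b]$.
\end{lmm}

\begin{proof}
Replacing $h$ by $hL_a^m$ does not change it on $[a,b]$, and for a
suitable $m\in\ZZ$ it makes the slope just to the left of $a$ equal to
$1$. So we may assume that $h$ is the identity on $[c,a]$, for some $c<a$
in $A$.

Since $R_c$ has no fixed point in $(c,\infty)$, some power $u$ of $R_c$
satisfies $u(a)>b$. Consider the map $uh^{-1}u^{-1}$. It agrees with
$h^{-1}$ on $(-\infty,c]$, because this half-line is preserved by $h$ and
fixed pointwise by $u$. It is the identity on $u([c,a])$, which contains
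$[c,b]$. Therefore $[h,u]=h\cdot uh^{-1}u^{-1}$ is the identity on
$(-\infty,c]$ and agrees with $h$ on $[c,b]$. As $h$ is the identity on
$[c,a]$, this is the required element.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{halflines}]
For (i), Proposition~\ref{pieces} gives points $a_0<\dots<a_n=b$ of $A$
and elements $h_1,\dots,h_n\in H$ such that $f$ is the identity on
$(-\infty,a_0]$ and agrees with $h_i$ on $[a_{i-1},a_i]$. Suppose that
$g\in H$ agrees with $f$ on $(-\infty,a_{i-1}]$; for $i=1$, the identity
does. Then $g^{-1}h_i$ fixes $a_{i-1}$. By Lemma~\ref{cut}, some $k\in H$
is the identity on $(-\infty,a_{i-1}]$ and agrees with $g^{-1}h_i$ on
$[a_{i-1},a_i]$. So $gk\in H$ agrees with $f$ on $(-\infty,a_i]$, and (i)
follows by induction.

Proposition~\ref{pieces} and Corollary~\ref{conjugates} treat the two
directions of the line alike. Exchanging left with right, and the
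elements $L_a$ with the elements $R_a$, in the lemma and in the previous
paragraph proves (ii).
\end{proof}

\section{Commutators}

Proposition~\ref{halflines} leaves an error far to the right in case (i),
and far to the left in case (ii). In a commutator both errors cancel.

\begin{dfn}
Let $K$ be the group of admissible homeomorphisms of $\RR$ which have
finitely many breakpoints and are the identity near $-\infty$. Let $B$ be
the normal subgroup of those which are also the identity near $+\infty$.
Let $C=[K,B]$ be the subgroup generated by the commutators $[f,g]$ with
$f\in K$ and $g\in B$.
\end{dfn}

Note that $C$ is normal in $K$ and contained in $B$.

\begin{prp}\label{commutators}
The group $C$ is contained in $H$.
\end{prp}

\begin{proof}
Let $f\in K$ and $g\in B$. Choose $a<b$ in $A$ such that $f$ is supported
in $[a,\infty)$ and $g$ is supported in $[a,b]$. By
Proposition~\ref{halflines}, the group $H$ contains elements $fu$ and
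$gv$, where $u$ is supported in $[b,\infty)$ and $v$ is supported in
$(-\infty,a]$. Then $u$ commutes with $g$ and $v$, and $v$ commutes with
$f$. Hence $[f,g]=[fu,gv]\in H$.
\end{proof}

\section{Finite generation}\label{finitegen}

The last ingredient does not involve the generators at all.

\begin{prp}\label{equal}
The groups $B$ and $C$ are equal.
\end{prp}

Let $N$ be the normal subgroup of $K$ formed by the elements with slope
$1$ near $+\infty$. Each $f\in N$ is a translation $x\mapsto x+\tau(f)$
near $+\infty$, and $\tau\colon N\to\QQ$ is a homomorphism with kernel
$B$. For $a\in A$, let $d_a\in K$ be the map which is the identity on
$(-\infty,a]$ and has slope $\frac32$ on $[a,\infty)$. We write $d=d_0$.

\begin{lmm}\label{genN}
The commutators $[f,d]$ with $f\in N$ generate $N$.
\end{lmm}

\begin{proof}
If $a$ is the leftmost breakpoint of $g\in K$, then $d_a^mg$ has one
breakpoint fewer than $g$ for a suitable $m$. So the maps $d_a$ generate
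$K$.

Let $M\leq N$ be the subgroup generated by the commutators in the
statement. Conjugation by $d$ permutes these commutators, so
$M\langle d\rangle$ is a subgroup of $K$. Given $a\in A$, take
$p=-2|a|$ and $f=d_pd_{p+2a}^{-1}\in N$. For $x\geq0$ we have
$$f(x)=d_p\left(\frac{2x+p+2a}3\right)=x+a,$$
and therefore $d_a=fdf^{-1}=[f,d]\,d$. This shows that
$K=M\langle d\rangle$. The elements of $Md^m$ have slope
$\left(\frac32\right)^m$ near $+\infty$, so they lie in $N$ only if
$m=0$. Thus $N=M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equal}]
The group $N/B$ embeds in $\QQ$, so its finitely generated subgroups are
cyclic. Any two elements of $N$ can therefore be written as $h^ig_1$ and
$h^jg_2$, with $h\in N$ and $g_1,g_2\in B$. Since $B$ is central modulo
$C$, it follows that $N/C$ is abelian. Consequently the map
$$N\to N/C,\qquad f\mapsto[f,d]\,C=f\,(dfd^{-1})^{-1}\,C,$$
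is a homomorphism, and by Lemma~\ref{genN} it is onto.

Now let $g\in B$, and choose $f\in N$ with $g\in[f,d]\,C$. Applying
$\tau$, we get
$$0=\tau(f)-\tau(dfd^{-1})=\tau(f)-\tfrac32\tau(f).$$
So $\tau(f)=0$, that is, $f\in B$. Then $[f,d]\in C$, and hence $g\in C$.
\end{proof}

It only remains to return to the interval.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\FF$. At the left and right endpoints of the interval, $l$ has
slopes $\frac32$ and $1$, while $r$ has slopes $1$ and $\frac23$. So for
suitable integers $i$ and $j$, the element $g=l^ir^jf$ is the identity
near both endpoints. Then $\pi^{-1}g\pi$ is admissible and has bounded
support, and Propositions~\ref{equal} and~\ref{commutators} give
$$\pi^{-1}g\pi\in B=C\subseteq H=\pi^{-1}\langle l,r\rangle\pi.$$
Hence $g$, and with it $f$, belongs to $\langle l,r\rangle$.
\end{proof}

\end{document}
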